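# A direct link between the n-disk determinant and the Gutzwiller–Voros zeta function in the presence of shadows and grazing orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scattering of a point particle by $n$ disjoint hard disks in the plane, which may shadow one another. Wirzba and Henseler expressed the determinant of the scattering matrix through a multi-scattering determinant $\mathrm{Det}\,\mathbf M(k)$ and matched its cumulants, order by order, with those of the Gutzwiller–Voros zeta function. We prove the link for the full determinant. If no periodic orbit is grazing, the ratio of $\mathrm{Det}\,\mathbf M(k)$ to the untruncated zeta function of the unshadowed orbits tends to 1 as $\mathrm{Re}\,k\to\infty$, for all $\mathrm{Im}\,k$ above the classical pressure threshold. For every configuration, grazing or not, such a limit holds when $\mathrm{Im}\,k$ is large enough, and there the cumulant and semiclassical limits commute. A grazing orbit enters with a weight equal to a Gaussian orthant probability. The main tool is a trace bound that is uniform in the frequency and in the number of scatterings, and remains valid through the penumbra.

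## 1. Introduction

Consider $n\ge2$ disjoint closed disks of radii $a_j$ with Dirichlet boundary conditions. Building on Gaspard and Rice [1], Wirzba and Henseler [2] showed that the multi-scattering kernel $\mathbf A=\mathbf M-\mathbf 1$ is trace class and that

$$
\det\mathbf S^{(n)}(k)=\prod_{j=1}^n\det\mathbf S^{(1)}(ka_j)\;\frac{\mathrm{Det}\,\mathbf M(k^*)^\dagger}{\mathrm{Det}\,\mathbf M(k)} .\tag{1.1}
$$

They then replaced each trace $\mathrm{Tr}\,\mathbf A^m$ by its saddle-point value and arrived at the Gutzwiller–Voros zeta function [3]. That step is made at fixed $m$, excludes grazing orbits, and leaves open whether the limits $m\to\infty$ and $\mathrm{Re}\,k\to\infty$ can be exchanged. Wirzba [4] gave the details, including the cancellation of shadowed ("ghost") orbits in the manner of Berry [5], and argued that the limits do not commute in general.

Determinant formulas like (1.1) have since been proved for general obstacles [6,7]. Fang and Strohmaier [8] showed that the shortest orbits govern the logarithm of the determinant in sectors $\mathrm{Im}\,k>\alpha|\mathrm{Re}\,k|$. Under the no-eclipse condition, which says that no obstacle meets the convex hull of two others, resonance-free strips [9,10] and the continuation of dynamical zeta functions [11] are known. None of these works gives the asymptotics of the determinant at fixed $\mathrm{Im}\,k$.

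We obtain these asymptotics without a no-eclipse condition. Two difficulties then arise. Trapped rays may come arbitrarily close to tangency, where ray optics fails. Also, ghost orbits cancel only between different cumulant orders.

A *closed ray* $\gamma$ is an oriented closed polygon whose corners are non-tangential specular reflections from the outside of the disks. Its sides may cross or touch further disks, and each such event is a *passage*. A *ghost* has at least one crossing. A *grazing periodic orbit* has a tangency and no crossing. Repeated traversals are included. We write $r_\gamma$ for the repetition number, $n_\gamma$ for the number of reflections, $L_\gamma$ for the length, and $\Lambda_\gamma$ for the signed expanding eigenvalue of the stability matrix.

At a reflection with angle of incidence $\phi$ put $c=a\cos\phi$. Let $y(s)$ be a displacement along the left normal of $\gamma$, so that $y$ changes sign at reflections. The second variation of the length is

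$$
\mathcal Q(y)=\int_0^{L_\gamma}y'(s)^2\,ds+\sum_{\rm reflections}\frac{2y^2}{c}.
$$

Take $y$ to be the centred Gaussian process whose covariance is the Green function of $\mathcal Q$. Let $s_\gamma$ be the number of crossings plus the number of tangencies at which $y$ points into the disk. Define

$$
Z(z;k)=\exp\Big\{-\sum_\gamma\frac{\omega_\gamma(z)}{r_\gamma}\,
\frac{(-z)^{n_\gamma}e^{ikL_\gamma}}{|\Lambda_\gamma|^{1/2}(1-\Lambda_\gamma^{-1})}\Big\},
\qquad \omega_\gamma(z)=\mathbb E\,(1-z)^{s_\gamma}.\tag{1.2}
$$

Thus $\omega_\gamma(1)=\mathbb P(s_\gamma=0)$, which is 1 for an ordinary orbit and 0 for a ghost. If there is no grazing periodic orbit, then

$$
Z(1;k)=Z_{GV}(k)=\prod_p\prod_{j\ge0}\big(1-t_p\Lambda_p^{-j}\big),\qquad t_p=(-1)^{n_p}|\Lambda_p|^{-1/2}e^{ikL_p},
$$

where $p$ runs over the unshadowed primitive orbits.

An *$N$-segment* is a billiard trajectory between two boundary points with $N$ reflections in between. Tangencies are allowed and are not counted as reflections. Its *word* lists the $N+2$ disks at its ends and reflections. Let $L$ be its length. Let $J$ be the upper right entry of the product of its flight matrices $F(\ell)=\begin{pmatrix}1&\ell\\0&1\end{pmatrix}$ and mirror matrices $\begin{pmatrix}1&0\\2/c&1\end{pmatrix}$. Set

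$$
W_N(\sigma)=\sum_{\rm words}\ \sup_{\rm segments}J^{-1/2}e^{-\sigma L},\qquad
\sigma_c=\inf\Big\{\sigma:\limsup_{N\to\infty}\tfrac1N\log W_N(\sigma)<0\Big\}.
$$

This is the pressure threshold at exponent $1/2$. Under the no-eclipse condition it is the familiar abscissa of absolute convergence of $Z_{GV}$.

**Theorem.** *Write $k=\lambda+i\sigma$, with $\sigma$ in a compact interval $I$. The following limits hold as $\lambda\to\infty$, uniformly in $\sigma\in I$.*

*(i) Suppose that there is no grazing periodic orbit and that $I\subset(\sigma_c,\infty)$. Then (1.2) converges absolutely at $z=1$, and*

$$
\mathrm{Det}\,\mathbf M(k)\,/\,Z_{GV}(k)\longrightarrow1 .
$$

*(ii) For every configuration there is a $\sigma_0$ with the following property. If $I\subset[\sigma_0,\infty)$, then (1.2) converges absolutely for $|z|\le2$, and uniformly in these $z$,*

$$
\mathrm{Det}(\mathbf 1+z\mathbf A(k))\,/\,Z(z;k)\longrightarrow1 .
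$$

Section 2 derives the theorem from four facts, which are proved in the appendix. Section 3 discusses its consequences and limitations.

## 2. Direct link

Let $R$ and $\alpha$ be the length and direction of the vector from centre $j$ to centre $j'$. Choose the unit of length so that all $R\le1$, and let $2\delta$ be the smallest gap between disks.

Constants $K$ depend only on the disks. Constants $C$ may also depend on $I$ and on auxiliary parameters. Estimates hold for $\lambda\ge\lambda_0$. Unless $m$ is declared fixed, neither the constants nor $\lambda_0$ depend on $m$.

With parallel local frames and $H_l=H^{(1)}_l$, the kernel of [2] vanishes for $j=j'$ and otherwise reads

$$
\mathbf A^{jj'}_{ll'}=\frac{a_j}{a_{j'}}\frac{J_l(ka_j)}{H_{l'}(ka_{j'})}H_{l-l'}(kR)\,e^{i(l-l')\alpha}.
$$

Define a diagonal matrix $T$ and matrices $G$, $B$ by

$$
T_j(l)=-\frac{2J_l(ka_j)}{H_l(ka_j)},\qquad
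G^{jj'}_{ll'}=\tfrac12(1-\delta_{jj'})H_{l-l'}(kR)e^{i(l-l')\alpha},\qquad B=T^{1/2}GT^{1/2}.
$$

Cyclic products of entries of $-\mathbf A$ and of $B$ coincide. By (a) below the entries of $B$ are absolutely summable. Hence the traces of all powers agree, and $\mathrm{Det}(\mathbf 1+z\mathbf A)=\mathrm{Det}(1-zB)$.

Introduce the impact parameter $b=l/\lambda$, and call an index *retained* if $|b|\le a_j+\delta/2$. On a disk of radius $a$ put

$$
t=a-|b|,\qquad c=\sqrt{a^2-b^2},\qquad h(b)=2b\arccos(b/a)-2c .
$$

For two retained indices on different disks put $u=b-b'$ and

$$
d=\sqrt{R^2-u^2},\qquad\theta=\alpha+\arcsin(u/R),\qquad g(u)=d+u(\theta-\pi/2).
$$

Geometrically, $\theta$ is the direction of the line with angular momenta $b,b'$ about the two centres. The feet of the perpendiculars from the centres lie a distance $d$ apart on this line.

Fix a smooth increasing function $\psi$, equal to 0 on $(-\infty,1]$ and to 1 on $[2,\infty)$, and fix $Q=n+5$. The symbol $\tilde O(\lambda^{-1})$ denotes a smooth function of the impact parameters that is $O(\lambda^{-1})$ with all its derivatives.

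**(a)** No $H_l(ka_j)$ vanishes. On the retained indices $T$ is bounded, and

$$
T=-f-if\,e^{i\lambda h+2\sigma c}+\varrho,\qquad f=\psi(\lambda^{3/5}t),\qquad\sum_l|\varrho|\le C\lambda^{2/5},\tag{2.1}
$$

$$
G=G_0+O(\lambda^{-Q}),\qquad G_0=(2\pi i\lambda d)^{-1/2}e^{i\lambda g-\sigma d}\big(1+\tilde O(\lambda^{-1})\big)\quad(j\ne j').
$$

The moduli of the entries of $B$ with a non-retained index have sum $O(\lambda^{-Q})$.

The term $-f$ forms the shadow. We split off its bulk. For small $\eta>0$ put $\chi=\psi(t/\eta)$, $Y=-z\chi G_0$ and $T_1=T+\chi$. All these matrices act on the $O(\lambda)$ retained indices.

**(b)** We have $\det(1-Y)=1+O(\lambda^{-1})$ and $\|(1-Y)^{-1}\|\le C\lambda^n$. Entrywise, $G_0(1-Y)^{-1}=\hat G+O(\lambda^{-Q})$, where $\hat G$ vanishes for $j=j'$ and otherwise

$$
\hat G=(2\pi i\lambda d)^{-1/2}e^{i\lambda g-\sigma d}\big(V+\tilde O(\lambda^{-1})\big),\qquad V=\prod_i\big(1-z\chi(b_i)\big).\tag{2.2}
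$$

The product runs over the disks whose feet lie between those of $j$ and $j'$, and $b_i$ is the impact parameter of the line at disk $i$.

At $z=1$ the factor $V$ removes every line that penetrates an intervening disk deeper than $2\eta$. Put $X=zT_1\hat G$.

**(c)** In case (i) with $z=1$, and in case (ii), there are $\eta>0$ and $\rho<1$ such that $\mathrm{tr}\,X^m$ and all entries of $X^m$ have modulus at most $C\rho^m$ for all $m\ge1$.

**(d)** For fixed $m$, $\mathrm{tr}\,X^m=\mathcal T_m+o(1)$, where $\mathcal T_m$ is a finite sum over closed rays. The moduli of its terms add up to at most $C\rho^m$, and $\sum_m\mathcal T_m/m=-\log Z(z;k)$.

To derive the theorem, start from

$$
1-zTG_0=\big(1-zT_1G_0(1-Y)^{-1}\big)(1-Y).
$$

By (c), $\|(1-X)^{-1}\|\le C\lambda$. By (b), the first factor on the right differs from $1-X$ by $O(\lambda^{2-Q})$ in trace norm. Therefore

$$
\det(1-zTG_0)=\det(1-X)\big(1+O(\lambda^{-1})\big),\qquad\|(1-zTG_0)^{-1}\|\le C\lambda^{n+1}.
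$$

The matrix $B_0=T^{1/2}G_0T^{1/2}$, extended by zero, satisfies $\det(1-zB_0)=\det(1-zTG_0)$ and

$$
(1-zB_0)^{-1}=1+zT^{1/2}G_0(1-zTG_0)^{-1}T^{1/2}.
$$

This inverse has norm $O(\lambda^{n+2})$, while $\|B-B_0\|_1=O(\lambda^{2-Q})$ by (a). Hence

$$
\mathrm{Det}(\mathbf 1+z\mathbf A)=\exp\Big\{-\sum_{m\ge1}\frac{\mathrm{tr}\,X^m}{m}\Big\}\big(1+O(\lambda^{-1})\big).
$$

Facts (c) and (d) and dominated convergence now give both parts of the theorem. ∎

## 3. Discussion

Suppose that there is no grazing periodic orbit and that $\sigma_c<0$. Then (i) applies to both determinants in (1.1), and for $|\mathrm{Im}\,k|<|\sigma_c|$,

$$
\det\mathbf S^{(n)}(k)=\prod_j\det\mathbf S^{(1)}(ka_j)\;\frac{Z_{GV}(k^*)^*}{Z_{GV}(k)}\,\big(1+o(1)\big).
$$

This is the multi-disk link proposed in [2], without truncation and with shadowing allowed. Cauchy's estimate permits differentiation. On the real axis we thus obtain the multi-disk time delay without any smoothing in energy:

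$$
\frac{d}{dk}\arg\frac{\det\mathbf S^{(n)}}{\prod_j\det\mathbf S^{(1)}}=2\sum_p\sum_{r\ge1}L_p\,\frac{\mathrm{Re}\,t_p^{\,r}}{1-\Lambda_p^{-r}}+o(1).
$$

Since $J\ge\delta(4\delta/a_{\max})^N$, the condition $\sigma_c<0$ holds whenever all gaps exceed $(n-1)^2a_{\max}/2$, however the disks are aligned.

In case (ii), Cauchy's estimate on $|z|=2$ bounds the $m$th cumulant by $C2^{-m}$, uniformly in $\mathrm{Re}\,k$. It also shows that this cumulant differs by $o(1)$ from the $m$th Taylor coefficient of $Z(z;k)$. So the two limits commute in that half-plane. A ghost with $s$ crossings and no tangency carries the factor $(1-z)^s$, which makes the cancellation between orders found in [4] explicit.

A single tangency has weight $\omega_\gamma(1)=1/2$, the Fresnel factor of Primack, Schanz, Smilansky and Ussishkin [12]. Multiple Fresnel integrals over half-lines also occur for polygons [13]. Here successive tangencies are correlated through the stability of the orbit.

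For example, take two disks of radius $a$ with gap $\ell$, and let a third disk touch their axis at its midpoint. The bouncing orbit passes this point twice. Minimizing $\mathcal Q$ shows that the sum and the difference of the two physical displacements have variances in the ratio $(a+\ell/2):(\ell/2)$. Their correlation is therefore $a/(a+\ell)$, and

$$
\omega_\gamma(1)=\frac14+\frac1{2\pi}\arcsin\frac{a}{a+\ell}.
$$

The theorem gives no rate of convergence, and $\sigma_0$ is not claimed to be optimal. For shadowing configurations we have not shown that $\sigma_c$ equals the abscissa of absolute convergence. Nothing is asserted below $\sigma_c$. In particular, the theorem does not locate individual resonances and does not conflict with the failure of commutation discussed in [4].

## Appendix. Proofs of the facts used in section 2

We use stationary phase with parameters [14, Theorems 7.7.1 and 7.7.6] in the following form. For a smooth real phase and a smooth compactly supported amplitude, regions without critical points contribute $O(\lambda^{-\infty})$. A non-degenerate critical point contributes the Gaussian term times a complete expansion in $1/\lambda$, whose coefficients are smooth in the parameters.

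### Rays and their phase

A *chain* is an open or closed sequence of disks, called *vertices*, with distinct neighbours. Each vertex carries a real $b_i$ in the retained range. Some vertices with $|b_i|<a_i$ are declared *reflecting*, and at all others we put $c_i=0$.

The *step* from $i$ to $i+1$ has data $d_i,\theta_i$ and length $\ell_i=d_i-c_i-c_{i+1}$. This is the length of a segment joining the two disks enlarged by $\delta/2$, so $\delta\le\ell_i\le d_i\le1$.

The phase $\Phi=\sum g(b_i-b_{i+1})+\sum_{\rm refl}h(b_i)$ has gradient and Hessian

$$
\partial_i\Phi=\theta_i-\theta_{i-1}+2\arccos(b_i/a_i),\qquad
x\cdot Hx=\sum\frac{(x_i-x_{i+1})^2}{d_i}-\sum_{\rm refl}\frac{2x_i^2}{c_i}.\tag{A.1}
$$

The arccosine is present only at reflecting vertices.

**G1.** The quantity $\partial_i\Phi$ ranges over an interval of length at most $4\pi$. Call a vertex *stationary* if $\partial_i\Phi=2\pi\nu_i$ with $\nu_i\in\mathbb Z$; at most three values of $\nu_i$ occur. Stationarity means specular reflection from the outside at a reflecting vertex, and straight continuation at any other. For a closed chain $\Phi=\sum\ell_i+b\cdot\nabla\Phi$, so the stationary value of $\Phi-2\pi\nu\cdot b$ is the length.

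**G2.** There are no $n-1$ consecutive vertices at which $\theta_i-\theta_{i-1}$ is within $\delta/n$ of $2\pi\mathbb Z$. Closed chains are repeated periodically here. Otherwise $n$ successive directions would differ from the first by less than $\delta$. Since $d_i\ge\delta$ and $R\le1$, the projections of $n+1$ centres on the first direction would increase strictly. This is impossible with $n$ disks.

**G3.** Let $U$ be a set of vertices other than end points, split into non-reflecting ones $U_+$ and reflecting ones $U_-$. Suppose that $U_+$ is not an entire closed chain. Then the corresponding blocks of $H$ satisfy

$$
H_{++}>0,\qquad\det H_{++}\ge1,\qquad-H_{--}\ge2\delta\,\mathrm{diag}(1/c_i).\tag{A.2}
$$

Indeed, a string of vertices in $U_+$ has determinant $\sum d_i/\prod d_i\ge1$. The last inequality follows by applying $(x-x')^2\le(c+c')(x^2/c+x'^2/c')$ to each step, omitting the terms of vertices outside $U_-$.

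Consequently $H_{UU}$ has $|U_-|$ negative eigenvalues, and $|\det H_{UU}|\ge\det H_{++}\det(-H_{--})$. Reversing the sign of the rows in $U_-$ gives a matrix with positive definite symmetric part. Integrating along a segment shows that $b_U\mapsto\nabla_U\Phi$ is injective when the other variables are fixed.

**G4.** The recursion $Hx=0$ is propagated by the matrices $F(d_i)$ and the kinks $\begin{pmatrix}1&0\\-2/c_i&1\end{pmatrix}$. We have

$$
F(c)\begin{pmatrix}1&0\\-2/c&1\end{pmatrix}F(c)=-\begin{pmatrix}1&0\\2/c&1\end{pmatrix}.\tag{A.3}
$$

Their product $\mathsf M$ is therefore the stability matrix, and up to an overall sign it can be written with non-negative entries. The discrete Hill formula [15] gives

$$
\prod d_i\,|\det H|=|2-\mathrm{tr}\,\mathsf M|=|\Lambda|(1-\Lambda^{-1})^2
$$

for a closed ray.

For an open chain with stationary interior, the three-term recursion for the interior Hessian $H^\circ$ gives $\prod d_i\,|\det H^\circ|=|\mathsf M_{12}|=:J$. This $J$ is measured from foot to foot, so it is at least the boundary-to-boundary $J$ of section 1.

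The first and last flights have length at least $\delta$, so $1,|\mathsf M_{11}|,|\mathsf M_{22}|\le J/\delta$. This has two consequences. The second derivatives of the stationary value with respect to the end variables, which are $\mathsf M_{11}/\mathsf M_{12}$, $\mathsf M_{22}/\mathsf M_{12}$ and $\pm1/\mathsf M_{12}$, are bounded by $1/\delta$. And two chains joined at a straight vertex satisfy $J\le(2/\delta)J_1J_2$.

### Proof of (a)

Let $\zeta=x+iy$ with $y$ bounded, $x\to\infty$ and $\nu\ge0$. For a large constant $C_0$, the Debye and Olver expansions [16] give the following.

1. For $\nu\le x-C_0x^{1/3}$,
$$
H^{(1,2)}_\nu(\zeta)=\sqrt{2/\pi}\,(\zeta^2-\nu^2)^{-1/4}e^{\pm i(\xi-\pi/4)}\big[1+O(x^{1/2}(x-\nu)^{-3/2})\big],
$$
where $\xi=\sqrt{\zeta^2-\nu^2}-\nu\arccos(\nu/\zeta)$. For $\nu/x$ bounded away from 1, the bracket has a complete expansion in powers of $(\zeta^2-\nu^2)^{-1/2}$, with coefficients polynomial in $\nu^2/(\zeta^2-\nu^2)$.

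2. For $|\nu-x|\le C_0x^{1/3}$,
$$
J_\nu/H_\nu=\frac{e^{i\pi/3}\mathrm{Ai}(v)}{2\,\mathrm{Ai}(e^{2\pi i/3}v)}+o(1),\qquad v=(2/x)^{1/3}(\nu-x).
$$
The denominator has no real zero $v$.

3. For $\nu\ge x+C_0x^{1/3}$,
$$
|J_\nu/H_\nu|\le\exp\big\{-2\,\mathrm{Re}\big(\nu\,\mathrm{arccosh}(\nu/\zeta)-\sqrt{\nu^2-\zeta^2}\big)\big\}.
$$

In all three ranges $H_\nu(\zeta)\neq0$. Negative orders follow by parity.

Put $\mathcal E_\nu(x)=\sup_{s\ge0}(|\nu|s-x\sinh s)$. For $\nu>x$ this is the function in parentheses in item 3, evaluated at $\zeta=x$. Its first-order change under $x\to x+iy$ is imaginary, and its second derivative is $O(1+\nu/x^2)$. Hence for all $l$,

$$
|T_j(l)|\le C\exp\big(-2\mathcal E_l(\lambda a_j)+C|l|\lambda^{-2}\big).\tag{A.4}
$$

Since $T=-1-H^{(2)}/H^{(1)}$, item 1 and Taylor expansion in $\sigma$ give

$$
T=-1-ie^{i\lambda h+2\sigma c}+O\big(\lambda^{1/2}(\lambda t)^{-3/2}\big)\qquad(t\ge\lambda^{-3/5}).
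$$

These errors sum to $O(\lambda^{3/10})$. The band $|t|\le2\lambda^{-3/5}$ contains $O(\lambda^{2/5})$ indices. Beyond it, (A.4) is bounded by $C\exp(-\lambda|t|^{3/2}/K)$ on the retained indices. This proves (2.1). For retained indices $|u|\le R-\delta$, so the complete expansion in item 1 gives the statement about $G$.

For the remaining entries use

$$
H_\nu(\zeta)=\frac1{\pi i}\int_{-\infty}^{\infty+\pi i}e^{\zeta\sinh s-\nu s}\,ds,
$$

with the contour passing through $0$ and $\pi i$. It gives $|H_\nu(\zeta)|\le C\exp\mathcal E_\nu(x-1)$. Directly from the definition of $\mathcal E$,

$$
\mathcal E_{l-l'}(\lambda R-1)\le\mathcal E_l\big(\lambda(a_j+\delta/2)\big)+\mathcal E_{l'}\big(\lambda(a_{j'}+\delta/2)\big).
$$

With (A.4) this yields $|B^{jj'}_{ll'}|\le Ce^{-D_j(l)-D_{j'}(l')}$, where

$$
D_j(l)=\int_{a_j}^{a_j+\delta/2}(l^2/r^2-\lambda^2)_+^{1/2}\,dr-C|l|\lambda^{-2}.
$$

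This exponent is bounded below on retained indices and is at least $|l|/K$ on the others. The required sum is therefore exponentially small. ∎

### Proof of (b)

An entry of $G_0Y^q$ is a sum over open chains with $q$ non-reflecting interior vertices. Their cutoffs $\chi$ are smooth and independent of $\lambda$. Apply Poisson summation and stationary phase in the interior variables.

At a stationary point all steps lie on one line, and the feet follow one another in order. Thus $j\ne j'$, and the interior vertices form a subset of the disks between $j$ and $j'$. The stationary value equals $g(b-b')$ up to integer multiples of $2\pi b$ and $2\pi b'$. These do not affect the exponential, because $\lambda b$ and $\lambda b'$ are integers.

The Hessian is positive with determinant $d/\prod d_i$. The leading term is therefore that of $G_0$ multiplied by $\prod(-z\chi(b_i))$. Summing over subsets gives (2.2). The function $V$ is smooth, since the foot of a disk met by the line stays at least $\delta$ from the two end feet.

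By G2 there is no stationary point for $q\ge n-1$, and none for a closed chain without reflections. Hence $Y^n$ and each fixed trace $\mathrm{tr}\,Y^q$ are $O(\lambda^{-\infty})$. Together with $\|Y\|\le C\lambda^{1/2}$, the series for $(1-Y)^{-1}$ and $\log\det(1-Y)$ give the remaining assertions. ∎

### An estimate for chains of arbitrary length

Take $\kappa,\eta<\min_j a_j/2$ with $\eta\le\delta/n$, put $f_\kappa=\psi(t/\kappa)$, and write

$$
T_1=-if_\kappa e^{i\lambda h+2\sigma c}-i(f-f_\kappa)e^{i\lambda h+2\sigma c}-(f-\chi)+\varrho .
$$

Label vertices carrying these four terms *regular*, *glancing*, *marginal* and *residual*, respectively. The first two kinds are reflecting. Each cutoff is supported in $t\ge\lambda^{-3/5}$, and its $q$th derivative is at most $Kt^{-q}$ for $q\le2$.

Traces and entries of $X^m$ are sums over labelled chains. Choose a set of *nodes* that includes all non-regular vertices and the ends of an open chain, with at most $N$ vertices between consecutive nodes. The piece between two consecutive nodes is a *link*. Links with interior vertices will be used only for $z=1$.

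Poisson summation and stationary phase in the interior of a link turn it into

$$
\lambda^{-1/2}\Big(\sum_\nu\beta_\nu(b,b')\,e^{i\lambda\varphi_\nu(b,b')}+O(\lambda^{-2})\Big).
$$

There are at most $3^N$ terms, and for each $\nu$ the stationary point is unique by G3. Each $\beta_\nu$ is smooth, has derivatives bounded by constants $C$, and is supported where that point exists.

Assign half of each nodal factor $e^{2\sigma c}$ to either adjacent link. By G4, the amplitude of a link is then bounded by $K$ times its *weight*

$$
\varpi=J^{-1/2}e^{-\sigma\sum\ell_i}\prod|V|+C\lambda^{-1/2}.
$$

Call a marginal node *straight* if $\theta_i-\theta_{i-1}$ is within $\eta$ of $2\pi\mathbb Z$, and *bent* otherwise.

**Lemma.** *Fix the labelled chain and the vectors $\nu$ in its links. Its contribution is bounded by the sum, over all assignments of "straight" and "bent", of*

$$
\sup\ \prod_{\rm links}\varpi\ \prod_{\rm nodes}\mathrm{cost},\tag{A.5}
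$$

*where the supremum is over the compatible impact parameters. The cost is $K$ at a regular or straight node, $K\kappa^{1/4}$ at a glancing node, and $o(1)$ at a bent or residual node. A link replaced by its remainder has weight $o(1)$. The fixed ends of an open chain contribute a factor $C$.*

*Proof.* Each summed node comes with a factor $\lambda^{-1/2}$. Sum the residual nodes in absolute value, at cost $O(\lambda^{-1/10})$ each. Do the same at both ends of a remainder link; their cost $O(\lambda)$ is outweighed by the factor $O(\lambda^{-2})$. With these variables fixed, apply Poisson summation at all other summed nodes. Let $\Psi$ be the sum of the link phases and the nodal phases $h$.

Put $w_i=1/c_i$ at reflecting nodes and

$$
w_i=1+\lambda^{-1}\big((a_i-b_i)^{-2}+(a_i+b_i)^{-2}\big)
$$

at marginal ones. Let $\mu_i=(\lambda w_i)^{1/2}$. On the support of the cutoffs,

$$
\mu_i\ge\lambda^{1/2},\qquad t_i^{-1}\le\mu_i,\qquad|\partial^qw_i|\le Kw_it_i^{-q}.
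$$

At reflecting nodes we even have $t_i^{-1}\le2\lambda^{-1/20}\mu_i$. Here and below only derivatives of bounded order occur.

By G4 and $h''=-2w$, we have $\lambda|\partial^{\mathbf q}\Psi|\le K\mu^{\mathbf q}$ for multi-indices with $|\mathbf q|\ge2$. The constants $C$ in higher derivatives of $\varphi_\nu$ are absorbed by the spare factor $\lambda^{1/2}$. Likewise, a derivative of a nodal amplitude costs at most $K\mu_i$, and scaled derivatives of $\beta_\nu$ are covered by the term $C\lambda^{-1/2}$ in $\varpi$.

For the Poisson index $\nu_i$ put $\xi_i=\lambda(\partial_i\Psi-2\pi\nu_i)/\mu_i$. Then $|\partial^{\mathbf q}\xi_i|\le K\mu^{\mathbf q}(1+|\xi_i|)$. The operator

$$
\mathcal L_i=(1+\xi_i^2)^{-1}\big(1-i\xi_i\mu_i^{-1}\partial_i\big)
$$

reproduces the exponential. Its transpose has the form $u_i+v_i\mu_i^{-1}\partial_i$, with

$$
|\partial^{\mathbf q}u_i|+|\partial^{\mathbf q}v_i|\le K\mu^{\mathbf q}(1+\xi_i^2)^{-1/2}.
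$$

Integrate by parts twice with each $\mathcal L_i$. Every factor depends on at most three consecutive node variables. Every variable occurs in a bounded number of factors and is differentiated at most twice. The Leibniz rule therefore costs only a factor $K$ per node.

After summing over the Poisson indices, it remains to bound

$$
\int\prod\varpi\ \prod_i\Omega_i\,\lambda^{1/2}db_i,\qquad
\Omega_i=\sum_{\nu\in\mathbb Z}\Big(1+\frac{\lambda(\partial_i\Psi-2\pi\nu)^2}{w_i}\Big)^{-1}\le2 .
$$

Split the domain according to the types of the nodes, and take the supremum of $\prod\varpi$ on each piece. At a bent node $w_i\le3\lambda^{1/5}$, so $\Omega_i\le C\lambda^{-4/5}$ and direct integration costs $C\lambda^{-3/10}$. At a straight node with $t_i\le\lambda^{-1/2}$, direct integration costs at most 4.

Let $U$ be the set of remaining nodes. Its marginal members are straight and have $w_i\le3$. By G2 they cannot form an entire closed chain without reflections. Change variables to

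$$
p_i=\lambda^{1/2}\partial_i\Psi,\qquad i\in U.
$$

This map is injective by G3, applied to $U$ together with the interior vertices of the links.

The Hessian of $\Psi$ in $U$ is obtained from (A.1) by maximizing over those interior variables, on which the form is negative definite. This operation preserves (A.2). Hence

$$
\prod_U\lambda^{1/2}db_i\le\prod_Udp_i\ \prod_{U_-}(2\delta w_i)^{-1}.
$$

By G1, each $p_i$ ranges over at most two periods of the sum defining $\Omega_i$. Each node in $U$ therefore costs at most

$$
K\int_{\mathbb R}\frac{dp}{w_{\min}+p^2}=K\pi\,w_{\min}^{-1/2}.
$$

Here $w_{\min}\ge1$ always, and $w_{\min}\ge(4\kappa)^{-1/2}$ at a glancing node. ∎

The proof applies equally to other cutoffs with the stated support and derivative bounds. It also shows that a marginal cutoff supported in $t\le2\vartheta\lambda^{-1/2}$, with $\vartheta\le1/2$, costs $K\vartheta+o(1)$.

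### Proof of (c)

*Case (ii).* Make every vertex a node. For $\sigma\ge0$ and $|z|\le2$ we have $\varpi\le Ke^{-\sigma\delta}$. There are at most $K$ choices of disk, label and type at each vertex. The lemma gives the bound $C(Ke^{-\sigma\delta})^m$, with $K$ independent of $I$. Choose $\sigma_0\ge0$ so that $Ke^{-\sigma_0\delta}\le1/2$.

*Case (i).* Now $z=1$ and $|V|\le1$, and $K$ may also depend on $I$. As in pressure arguments for resolvents [17], we group the vertices into blocks of length $N$, leaving a bounded number over. The nodes are the first and last vertex of each block, the leftover vertices, and all non-regular vertices.

A step between blocks has weight at most $K$. Thus (A.5) gives the bound $C\Theta^{\lfloor m/N\rfloor}$, where $\Theta$ is $K$ times the sum of the suprema for one block. That sum runs over disks, labels, types and vectors $\nu$. We show that $\Theta\le1/2$ can be achieved.

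Blocks containing a glancing, bent or residual node, or a remainder link, contribute at most $K^N(\kappa^{1/4}+o(1))$.

In any other block, the interior regular vertices are stationary and have $t\ge\kappa$. The marginal vertices have $t\le2\eta$ and are straight. Up to an $o(1)$ contribution, no step penetrates an intervening disk deeper than $2\eta$. For fixed $N$ and $\kappa$, these conditions define compact sets that decrease as $\eta\downarrow0$. Their intersection consists of exact billiard segments, tangent at the marginal vertices.

Replace $|V|$ by 1 on these sets. By continuity, the suprema tend to those over the exact segments. By G4, a segment with $s$ interior marginal vertices has block weight at most $K^{s+1}J^{-1/2}e^{-\sigma L}$. Two counting statements are needed.

*Tangencies are rare.* Let $\tau_N$ be the largest number of tangencies on a segment with at most $N$ reflections. Let $\mathcal F_D$ be the set of tangent unit vectors whose trajectory reaches its next tangency after at most $D$ reflections. This set is finite, because the word, the end values $b=\pm a$ and the vector $\nu$ determine the segment by G3.

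No trajectory visits an element of $\mathcal F_D$ twice, since it would then be a grazing periodic orbit. Hence $\tau_N\le N/D+|\mathcal F_D|+1$ for every $D$, and $\tau_N=o(N)$.

*A labelled block admits at most $(3N)^K$ vectors $\nu$ with exact segments.* Compare two such segments, writing $\Delta$ for differences, $\mathbf x$ for position and $\mathbf v$ for direction. We use a finite form of the usual monotonicity for dispersing billiards [18].

The quantity $\Delta\mathbf x\cdot\Delta\mathbf v$ has modulus at most 4 at the vertices. Along a step it increases by $\frac12(\ell+\ell')|\Delta\mathbf v|^2$. At a reflection it increases by $a(\cos\phi+\cos\phi')|\Delta\mathbf n|^2$, where $\mathbf n$ is the normal, and at a tangency it is unchanged. Thus $\sum|\Delta\mathbf v|^2\le8/\delta$. For a small $\epsilon$ depending only on the disks, all but $K$ steps therefore have $|\Delta\theta|\le\epsilon$.

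Suppose that $\nu_i$ differs between the two segments, and that the preceding step and the next $n$ steps all have $|\Delta\theta|\le\epsilon$. By (A.1), the two values of $\arccos(b_i/a_i)$ are within $\epsilon$ of $0$ and $\pi$. The deflection at $i$ is then at most $2\epsilon$, and $|\Delta b_i|\ge a_i$.

Since $\Delta b$ changes by at most $\epsilon$ per step, $|\Delta b|>\epsilon$ at the next $n-2$ vertices. By (A.1), each of them is a tangency or again has differing $\nu$. In either case its deflection is at most $2\epsilon$, contradicting G2. So two vectors $\nu$ differ in at most $K$ places, which proves the count.

The exact segments consequently contribute at most

$$
(3N)^K\sum_{s\le\tau_N}\binom NsK^{s+1}\,W_{N-2-s}(\min I).
$$

The prefactors are $e^{o(N)}$, while $W_N(\min I)$ decays exponentially. Choose $N$ so that this expression is below $1/8$. Then choose $\kappa$, then $\eta$, and finally $\lambda_0$, so that each of the three remaining errors is below $1/8$. This gives $\Theta\le1/2$, and (c) follows with $\rho=2^{-1/N}$. ∎

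### Proof of (d)

Fix $m$ and make every vertex a node. Terms with residual vertices are $o(1)$. Combine the regular and glancing terms. Replace $f$ by $\psi(t/\vartheta)$ at reflecting vertices and by $\psi(\lambda^{1/2}t/\vartheta)$ at marginal ones. By the lemma and the remark after it, this changes the trace by at most $C_m\vartheta^{1/4}+o(1)$. We let $\lambda\to\infty$ first and $\vartheta\to0$ afterwards.

For fixed $\vartheta$ the phase is smooth on the support, and each derivative of the amplitude costs at most $C\lambda^{1/2}$. After Poisson summation, integration by parts leaves only neighbourhoods of stationary points. By G1–G3 these are finite in number and non-degenerate.

Each stationary point is a closed ray $\gamma$ with a starting vertex and a set of *marked* passages, namely its marginal vertices. The number of marks is $m-n_\gamma$. For small $\vartheta$, all reflection cutoffs equal 1 at these points.

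Near such a point $b^*$ substitute $b=b^*+\lambda^{-1/2}x$. Repeated integration by parts in $x$ gives an integrable majorant independent of $\lambda$. After removal of the factor $e^{i\lambda L_\gamma}$, the integral therefore tends to a Gaussian oscillatory integral with Hessian $H$. All amplitudes take their values at $b^*$, except for one factor $\psi(\pm x_i/\vartheta)$ at each tangent mark, with the sign pointing into the disk.

The steps supply the phase $i^{-m/2}$, the reflections supply $(-i)^{n_\gamma}$, and the signature of $H$ supplies $i^{m/2-n_\gamma}$. Their product is $(-1)^{n_\gamma}$. By G4 the determinants give $|\Lambda_\gamma|^{-1/2}(1-\Lambda_\gamma^{-1})^{-1}$. Integrating out all variables except the $q$ tangent marks leaves the factor

$$
\Pi_\vartheta=(2\pi i)^{-q/2}(\det\mathsf C)^{-1/2}\int_{\mathbb R^q}e^{\frac i2x\cdot\mathsf C^{-1}x}\prod\psi(\pm x_i/\vartheta)\,dx,
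$$

where $\mathsf C$ is the restriction of $H^{-1}$ to these marks.

To identify $\mathsf C$, solve $Hx=e$ for a source $e$ supported on the marks, and interpolate $x$ linearly along the lines. At a mark the slope jumps by $-e_i$. By (A.3), the kink at a reflecting foot becomes

$$
x_+=-x_-,\qquad x'_+=-x'_--2x_-/c
$$

at the actual reflection point. These are the Euler–Lagrange equations of $\mathcal Q$ with source $e$. At a foot, the variation of $b$ is minus the left-normal displacement. Hence $\mathsf C$ is positive definite and is the covariance of $y$ at the tangent marks.

To evaluate $\lim\Pi_\vartheta$, insert the factor $e^{-\epsilon x\cdot\mathsf C^{-1}x/2}$ and write

$$
\psi(x/\vartheta)=\psi(x)+e_\vartheta(x).
$$

The functions $e_\vartheta$ are uniformly bounded, are supported in $[0,2]$, and converge pointwise to $1_{x>0}-\psi$. Expand the product and integrate by parts in the variables carrying $\psi$. Every principal submatrix of $\mathsf C^{-1}$ is invertible, so we obtain an integrable majorant independent of $\epsilon$ and $\vartheta$. The two limits can therefore be exchanged.

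At $\vartheta=0$ the domain is an orthant. By homogeneity and analytic continuation, the integral equals $(\epsilon-i)^{-q/2}$ times the real Gaussian integral over that orthant. Thus $\Pi_\vartheta$ tends to the probability that $y$ points into the disk at every tangent mark.

Let $\iota$ be 1 at a crossing, and at a tangency let it be the indicator that $y$ points into the disk. The marked ray contributes to $\mathcal T_m$ the term

$$
\frac{(-z)^{n_\gamma}e^{ikL_\gamma}}{|\Lambda_\gamma|^{1/2}(1-\Lambda_\gamma^{-1})}\;
\mathbb E\Big[\prod_{\rm unmarked}(1-z\chi)\prod_{\rm marked}z(\chi-\iota)\Big].\tag{A.6}
$$

It vanishes if a mark has $t>2\eta$. Otherwise its modulus is at most

$$
|z|^m\Big(\prod d_i\,|\det H|\Big)^{-1/2}e^{-\sigma L_\gamma}\prod|V| .
$$

Label its reflections regular or glancing according as $t\ge\kappa$ or $t<\kappa$, and choose nodes as in the proof of (c). Factor $\det H$ into the determinants of the link interiors and the Schur complement on the nodes. By (A.2) and G4, the term is bounded by (A.5), with all marks straight. The labels and the vector $\nu$ determine the stationary point, and each node adds at most three choices of $\nu_i$. The proof of (c) therefore bounds the sum of the moduli of the terms (A.6) by $C\rho^m$.

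We may now rearrange $\sum_m\mathcal T_m/m$. Each marking of $\gamma$ has $m$ starting vertices, and the cyclic symmetry of order $r_\gamma$ acts freely on the pairs consisting of a marking and a starting vertex. The factor $1/m$ thus becomes $1/r_\gamma$. Summing over markings gives

$$
\mathbb E\prod_{\rm passages}\big[(1-z\chi)+z(\chi-\iota)\big]=\mathbb E\,(1-z)^{s_\gamma}=\omega_\gamma(z).
$$

The cutoff $\chi$ has dropped out. Hence $\sum_m\mathcal T_m/m=-\log Z(z;k)$, and the series (1.2) converges absolutely. ∎

## References

[1] P. Gaspard and S. A. Rice, J. Chem. Phys. **90** (1989) 2225, 2242, 2255.

[2] A. Wirzba and M. Henseler, J. Phys. A **31** (1998) 2155; arXiv:chao-dyn/9702004.

[3] M. C. Gutzwiller, *Chaos in Classical and Quantum Mechanics* (Springer, 1990); A. Voros, J. Phys. A **21** (1988) 685.

[4] A. Wirzba, Phys. Rep. **309** (1999) 1; arXiv:chao-dyn/9712015.

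[5] M. V. Berry, Ann. Phys. (N.Y.) **131** (1981) 163.

[6] F. Hanisch, A. Strohmaier and A. Waters, *A relative trace formula for obstacle scattering*, arXiv:2002.07291.

[7] A. Hofmann and A. Strohmaier, *Relative trace formulas for obstacle scattering with Neumann and transmission boundary conditions*, arXiv:2605.21201.

[8] Y.-L. Fang and A. Strohmaier, *Trace singularities in obstacle scattering and the Poisson relation for the relative trace*, arXiv:2104.01017.

[9] M. Ikawa, Ann. Inst. Fourier **38** (1988) 113.

[10] V. Petkov and L. Stoyanov, *Analytic continuation of the resolvent of the Laplacian and the dynamical zeta function*, arXiv:0906.0293.

[11] Y. Chaubet and V. Petkov, *Dynamical zeta functions for billiards*, arXiv:2201.00683.

[12] H. Primack, H. Schanz, U. Smilansky and I. Ussishkin, Phys. Rev. Lett. **76** (1996) 1615; arXiv:chao-dyn/9508005.

[13] E. Bogomolny, N. Pavloff and C. Schmit, Phys. Rev. E **61** (2000) 3689; arXiv:chao-dyn/9910037.

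[14] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983).

[15] R. S. MacKay and J. D. Meiss, Phys. Lett. A **98** (1983) 92.

[16] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), chapters 10 and 11; *NIST Digital Library of Mathematical Functions*, §§10.19–10.20.

[17] S. Nonnenmacher and M. Zworski, Acta Math. **203** (2009) 149.

[18] N. Chernov and R. Markarian, *Chaotic Billiards* (American Mathematical Society, 2006).
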